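# Majorization and isometry theorems for derived zigzag persistence and gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraoka, Ike and Yoshiwaki proved a bottleneck stability and isometry theorem for derived categories of zigzag persistence modules. We extend it from the bottleneck norm to every symmetric norm, and from type A quivers to every gentle algebra. A morphism of perfect complexes yields a single matching of barcodes whose endpoint displacements are weakly majorized by the bar lengths of its cone. From this we deduce an isometry theorem for all Wasserstein distances and an interleaving isometry theorem.

## 1. Introduction

### Previous results

Hiraoka, Ike and Yoshiwaki [HIY] proved that the interleaving and bottleneck distances agree on the bounded derived category of a type A quiver. They transport a complex to the equioriented quiver and apply the classical isometry theorem (see [BaL]) in each degree. Their distances depend on the derived equivalence used.

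The strongest related results I know fall into two groups.

* **Bottleneck distance.** Botnan–Lesnick [BoL] proved stability for zigzag modules, and Bjerkevik [Bj] obtained the sharp constant. Berkouk–Ginot [BG] proved a derived isometry theorem for constructible sheaves on ℝ. Broomhead–Pirashvili [BP] used the Auslander–Reiten translate and the surface model of [OPS] to prove an isometry theorem for modules of type Ã. Types A and Ã are the hereditary gentle algebras.
* **Wasserstein distances.** For ordinary one-parameter persistence, algebraic descriptions of Wasserstein distances are due to Bubenik–Scott–Stanley [BSS], Skraba–Turner [ST], Bjerkevik–Lesnick [BjL] and Agerberg–Guidolin–Ren–Scolamiero [AGRS]. Bubenik–Vélez-Marulanda [BV] defined path metrics on triangulated categories using cones.

### What is new

We prove three theorems for perfect complexes over an arbitrary finite-dimensional gentle algebra.

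* **Theorem A** bounds the displacement of the barcode by the cone of a morphism, in the sense of majorization. It contains the stability theorem of [HIY].
* **Theorem B** is an isometry theorem for every symmetric norm, including every ℓᵖ norm.
* **Theorem C** is an interleaving isometry theorem. For zigzags, its distances do not depend on a choice of derived equivalence.

To my knowledge, Theorems A and B are new already for zigzag and circle-valued persistence. In types A and Ã, Theorem C is a derived variant of the known bottleneck theorems, for a different metric. I know of no earlier isometry theorem covering general gentle algebras. Their surfaces can have any genus and any number of boundary components.

## 2. Definitions and results

Let k be an algebraically closed field. Let 𝒯 be a k-linear, Hom-finite, Krull–Schmidt triangulated category with a Serre functor. It has Auslander–Reiten (AR) triangles and an AR translate τ. We use their standard properties [Ha, I.4].

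A *cone map* of u: K→X is a morphism v: X→Y such that K→X→Y extends to a distinguished triangle. It is unique up to an isomorphism of its target.

Let 𝔅 be a set of pairwise non-isomorphic indecomposables, stable up to isomorphism under [±1] and τ^{±1}. Put

$$V(X)=\bigoplus_{B\in\mathfrak B}\operatorname{Hom}(B,X).$$

**Definition.** The pair (𝒯,𝔅) is *two-ended* if every indecomposable Z is of one of two kinds.

* A *band*: V(Z)=0.
* A *bar*: dim V(Z)=2, and there is an AR triangle
$$Z\xrightarrow{(v_1,v_2)}Z_1\oplus Z_2\xrightarrow{(p_1,-p_2)}\tau^{-1}Z\longrightarrow Z[1].\tag{1}$$
Here each Zᵢ is indecomposable or zero, they are not both zero, and the cones of v₁ and v₂ lie in 𝔅.

In §8 we check that per A is two-ended for every connected gentle algebra A≠k. There, bars are graded arcs on a marked surface and 𝔅 consists of the boundary segments. For a zigzag quiver, the bars are the shifted interval modules and there are no bands. From now on (𝒯,𝔅) is two-ended.

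**Charts.** In §3 we attach to each bar Z a strip

$$\Delta=\{(a,b)\in\mathbb Z^2:-m_2\le a-b\le m_1\},\qquad 1\le m_1,m_2\le\infty,$$

and objects Z(P) for P∈Δ, with Z(0,0)=Z. These objects are zero on the boundary lines of Δ and are bars in its interior. The unit squares are AR triangles. On a surface, Z(a,b) is obtained by sliding the two endpoints of Z through a and b boundary segments.

Fix a shift-invariant weight w: 𝔅→(0,∞]. All horizontal edges from abscissa a to a+1 have the same cone B∈𝔅, and we give them weight w(B). Vertical edges are weighted in the same way.

**Matchings.** A *move* is a pair of points P=(a,b), Q=(a′,b′) in a chart. Its two *costs* are the total horizontal weight between a and a′ and the total vertical weight between b and b′. It is *forward* if P≤Q coordinatewise.

A *matching* from X to Y is a finite family of moves (Pⱼ,Qⱼ), in charts Zⱼ, such that

$$X\cong R\oplus\bigoplus_j Z_j(P_j),\qquad Y\cong R\oplus\bigoplus_j Z_j(Q_j),$$

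where R is a sum of bands. Moves to or from the boundary delete or create bars. The *cost vector* lists both costs of every move. Matchings compose by concatenating moves, and costs are subadditive under composition.

Let Φ be a *symmetric norm*: a norm on finitely supported real sequences that is invariant under permutations and sign changes. Set Φ=∞ on vectors with an infinite entry. Define

$$W_\Phi(X,Y)=\inf\{\Phi(\text{cost vector}):\text{matchings from }X\text{ to }Y\}.$$

For the ℓᵖ norm this is the p-Wasserstein distance W_p. The bottleneck distance is W_∞.

**Lengths.** The *length* |Z| of a bar is the least weight of a straight forward path from the boundary of its chart to Z. It is ∞ if there is no such path. Bands have length ∞. Write ℓ(C) for the vector of lengths of the indecomposable summands of C.

For nonnegative vectors, x≺_w y means that for every q, the sum of the q largest entries of x is at most the corresponding sum for y. This relation is preserved by concatenating vectors. By Ky Fan's theorem [Bh, Ch. IV], it implies Φ(x)≤Φ(y).

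**Theorem A.** Let f: X→Y be a morphism such that ℓ(cone f) has finite entries. There is a forward matching from X to Y whose cost vector c satisfies

$$c\prec_w\ell(\operatorname{cone}f).$$

In particular, W_Φ(X,Y)≤Φ(ℓ(cone f)) for every Φ, and one matching works for all Φ.

**Theorem B.** For all X and Y, every weight and every symmetric norm,

$$W_\Phi(X,Y)=\inf_{X\xleftarrow{f}U\xrightarrow{g}Y}\Phi\big(\ell(\operatorname{cone}f\oplus\operatorname{cone}g)\big).$$

The right-hand side is modelled on the span distances of [ST, AGRS].

A *transition* of X is a cone map of the evaluation morphism ⨁_B Hom(B,X)⊗B→X. Iterating transitions gives the *tower*

$$X=X_0\to X_1\to X_2\to\cdots,$$

which is unique up to isomorphism of diagrams. It is an Adams tower in the sense of [Ch]. For a bar, X_t≅τ^{-t}X by Lemma 2 below. For a band, the tower is constant.

As usual, two towers are *δ-interleaved* if there are maps X_t→Y_{t+δ} and Y_t→X_{t+δ}, natural in t, whose composites are the structure maps.

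**Theorem C.** Let w≡1 and let δ≥0 be an integer. The following are equivalent.

1. The towers of X and Y are δ-interleaved.
2. The map X₀→X_{2δ} factors through Y_δ, and Y₀→Y_{2δ} factors through X_δ.
3. There is a matching from X to Y with all costs at most δ.

Thus the interleaving distance equals W_∞.

## 3. Ends and charts

### Three facts about triangles

**(T1)** Let u: K→X and u′: K′→X be morphisms. If v is a cone map of u and v′ is a cone map of vu′, then v′v is a cone map of (u,u′): K⊕K′→X.

This is the octahedral axiom for K→K⊕K′→X.

A square is *homotopy cartesian* if the associated sequence

$$E\xrightarrow{(f,g)}F\oplus G\xrightarrow{(p,-q)}H$$

extends to a distinguished triangle.

**(T2)** In such a square, if g is a cone map of u, then p is a cone map of fu. Also, every cone map of f has the form cp, with c a cone map of q. In particular, parallel sides have isomorphic cones.

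This is [Ne, Lemma 1.4.4].

**(T3)** In such a square, cone(pf)≅cone f⊕cone g. Moreover, pasting homotopy cartesian squares gives a homotopy cartesian square.

For the first assertion, apply (T1) to (f,g) and (f,0), both maps E→F⊕G. Together they form a map isomorphic to f⊕g.

For the second, let the top row consist of f: E→F and g: F→G. Let the bottom row consist of f′: E′→F′ and g′: F′→G′, and call the vertical maps a,b,c. Apply (T1) to the maps (a,f,0) and (0,−1,g) into E′⊕F⊕G. Taking them in this order gives the cone map (g′f′,−g′b,−c). Taking them in the other order then shows that (g′f′,−c) is a cone map of (a,gf).

### Ends

Let Z be a bar. Choose uᵢ: Bᵢ→Z, with Bᵢ∈𝔅, having cone map vᵢ. We repeatedly use two facts: End Z=k⊕rad End Z, and every radical morphism out of Z has the form r₁v₁+r₂v₂.

**Lemma 1.**

(a) The maps u₁,u₂ form a basis of V(Z).

(b) If Z₁≠0, then v₁u₂ is a nonzero non-isomorphism spanning the image of V(v₁). In particular, Z₁ is a bar. The same holds with the indices exchanged.

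(c) For every morphism t: Bᵢ→N, either t factors through uᵢ or uᵢ factors through t.

(d) The nonzero maps B→Z, with B∈𝔅, form exactly two Aut(Z)-orbits, represented by u₁ and u₂.

*Proof.* (a) Each uᵢ is nonzero, since vᵢ is not a split monomorphism. If u₁ and u₂ were proportional, then v₂=θv₁ for an isomorphism θ. This contradicts the left minimality of (v₁,v₂).

(b) Every B∈𝔅 is a bar. The connecting map ρ: τ⁻¹B[−1]→B of its AR triangle is a nonzero non-isomorphism. So id_B and ρ span V(B). Any map out of B that is not a split monomorphism kills ρ.

If Z₁≠0, then u₁ is not a split monomorphism. Hence

$$\ker V(v_1)=\operatorname{im}V(u_1)=ku_1.$$

Finally, v₁u₂ is not an isomorphism because v₁ is not a split epimorphism.

(c) We use the Auslander–Reiten argument for irreducible maps [ARS, V.5]. If Zᵢ=0, then uᵢ is invertible and the claim is clear. Otherwise vᵢ is irreducible. Form a homotopy cartesian square puᵢ=qt. By (T2), vᵢ=cp with c a cone map of q. So p is a split monomorphism or c is a split epimorphism. In the first case uᵢ factors through t. In the second, q is a split monomorphism, so t factors through uᵢ.

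(d) Suppose u₂=(c+r)u₁, with c∈k^× and r=r₁v₁+r₂v₂ radical. Then Z₁≅Z₂, so both are nonzero, and

$$0=v_2u_2=(c+v_2r_2)v_2u_1.$$

Since v₂r₂ is radical, this contradicts (b). So the two orbits differ.

If B₁≠B₂, the claim now follows from (a). If B₁=B₂, then by (c) we may assume u₂=ru₁ with r radical. Then c₁u₁+c₂u₂=(c₁+c₂r)u₁ lies in the orbit of u₁ whenever c₁≠0. ∎

We call the two orbits the *ends* of Z, and Bᵢ their *types*. In the last case of the proof, we call ku₂ the *lower line*. Every radical endomorphism maps V(Z) into this line. Indeed, the line is Aut(Z)-stable, and a radical endomorphism cannot send u₁ into its own orbit.

A *slide* is a cone map of a representative of an end. Any two slides at the two ends can serve as v₁,v₂ in (1). To see this, note that up to isomorphisms of their targets they are vᵢaᵢ, with aᵢ∈Aut Z. Write v=(v₁,v₂) and aᵢ=cᵢ+tᵢv with cᵢ∈k^×. Then (v₁a₁,v₂a₂) is v followed by the sum of diag(c₁,c₂) and a radical map, and this sum is invertible.

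An *oriented bar* is a bar whose ends are numbered 1 and 2. Define s₁Z=Z₁, with end 2 represented by v₁u₂ when Z₁≠0. Define s₂Z symmetrically. These operations are well defined on isomorphism classes. We have sᵢZ=0 exactly when end i consists of isomorphisms.

**Lemma 2.** In (1), p₁v₁ is a transition. There is an orientation σZ of τ⁻¹Z with the following property: if Z₁≠0, then p₁ is a slide at end 2 of s₁Z and σZ=s₂s₁Z. The same holds with the indices exchanged.

The operation σ is a bijection on isomorphism classes of oriented bars. With σ0=0, it commutes with s₁ and s₂.

*Proof.* By (T2), p₁ is a cone map of v₁u₂. By (T1), p₁v₁ is therefore a cone map of (u₁,u₂), which is the evaluation morphism.

Put Z′=τ⁻¹Z. If just one Zᵢ is nonzero, the stated property defines σZ. If both are nonzero, we must show that the lines Lᵢ=im V(pᵢ) represent different ends of Z′.

In this case Z∉𝔅, so Z′∉𝔅. Every map B→Z′ therefore factors through (p₁,−p₂), and L₁+L₂=V(Z′). This suffices if the ends of Z′ have different types.

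If they have the same type, some radical endomorphism of Z′ acts nontrivially on V(Z′). Write it as p₁t₁+p₂t₂. Each pᵢtᵢ is radical, so it maps V(Z′) into both Lᵢ and the lower line. Thus one Lᵢ is the lower line and the other is not, as required.

The operation σ lifts τ⁻¹ and commutes with reversing the orientation, so it is bijective.

If s₁Z≠0, then σs₁Z=s₁s₂s₁Z=s₁σZ. If s₁Z=0, then Z and Z′ lie in 𝔅. By Lemma 1(b), end 2 of σZ=s₁s₂Z consists of non-isomorphisms. So end 1 consists of isomorphisms, and s₁σZ=0. The argument for s₂ is symmetric. ∎

### Construction of charts

Let mᵢ be the least j>0 with sᵢʲZ=0, or ∞ if there is none. Then m₁+m₂≥3. On the strip Δ, define

$$Z(a,b)=\begin{cases}\sigma^b s_1^{a-b}Z,&a\ge b,\\ \sigma^a s_2^{b-a}Z,&a\le b.\end{cases}$$

By Lemma 2, at interior points the operations s₁,s₂,σ are the translations by (1,0),(0,1),(1,1). Since σ is bijective, the chart of any bar occurring in this chart is a translate of it. Reversing the orientation exchanges the coordinates. The same bar may occur at several points.

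**Lemma 3.** For every interior point O, the assignment P↦Z(P) extends to a functor on the poset {P∈Δ: P≥O}. Its edges starting at interior points are slides, its unit squares are homotopy cartesian, and each map Z(P)→Z(P+(1,1)) is a transition.

*Proof.* Choose slides along the two rays from O. Edges with a zero endpoint carry the zero map. Complete the unit squares by AR triangles, in order of increasing coordinate sum. By Lemma 2, the new edges starting at interior points are again slides at the appropriate ends, so the construction continues.

Any P≤Q in Δ are joined by a monotone lattice path in Δ. Two such paths differ by flips across unit squares of Δ. Their composites therefore agree. The last assertion follows from Lemma 2. ∎

By (T2), parallel sides of a unit square have isomorphic cones. This justifies the edge weights in §2.

## 4. A normal form

The next lemma is in the tradition of the matrix reductions and functorial filtrations used for string algebras.

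A *marked object* is an object X with a finite, totally ordered family of maps x_e: B_e→X, where B_e∈𝔅. A *reduction* replaces each x_e by a nonzero multiple of itself plus a linear combination of earlier maps with the same source.

A *normal form* consists of a decomposition of X into indecomposables and a reduction, such that:

* each reduced x_e is zero or represents an end of one summand;
* different indices use different ends.

We put the label e on the end represented by x_e, if there is one.

**Lemma 4.** Every marked object has a normal form. Its multiset of labelled summands is unique up to isomorphism.

*Proof. Existence.* Write X=⨁_Z M_Z⊗Z, with the Z pairwise non-isomorphic and indecomposable. For every end λ of a bar Z(λ) occurring here, choose a representative u_λ. Then

$$\operatorname{Hom}(B,X)=\bigoplus_{\lambda\text{ of type }B}M_{Z(\lambda)}\otimes u_\lambda .$$

For ends of the same type, put μ≤λ if u_μ=hu_λ for some h. Lemma 1(c) shows that any two are comparable. If μ≤λ≤μ, then locality of the endomorphism rings makes h an isomorphism, so μ=λ. This is therefore a total order, and h is radical when μ<λ.

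The *leading term* of a nonzero map is its component at the largest λ that occurs. By Gaussian elimination, a reduction makes the leading terms of the nonzero x_e linearly independent. For each λ, the leading terms at λ, taken in order, define a partial flag in M_{Z(λ)}.

Since a bar has two ends, each M_Z carries at most two flags. Choose a basis of M_Z adapted to both. These bases decompose X into indecomposables. After a further reduction, each nonzero x_e has the form

$$x_e=u_e+y_e.$$

Here the u_e are the chosen representatives of distinct ends of summands, and y_e is a combination of strictly smaller ends.

Suppose u_e is end 1 of the summand Z. Then y_e=ru_e for a radical map r: Z→X. Write r=r₁v₁+r₂v₂. The map r₂v₂ sends u_e to y_e and kills the chosen representative of end 2. Extend it by zero on the other summands. Treat end 2 symmetrically.

Summing over e gives a radical endomorphism N of X with (1+N)u_e=x_e for every nonzero x_e. Transporting the decomposition along the automorphism 1+N gives a normal form.

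*Uniqueness.* Let F_e⊂Hom(B_e,X) be the span of the x_{e′} with e′≤e and B_{e′}=B_e. Reductions do not change these subspaces.

Consider the category of objects equipped with such families of subspaces, with morphisms preserving the subspaces. It is additive, and its idempotents split. A normal form decomposes (X,(F_e)) in this category. The endomorphism ring of each summand is a unital subalgebra of some End Z, so it is local. By Krull–Schmidt, the summands are unique.

Each summand determines its labels. They are the indices at which its subspaces jump. The first label lies on the end represented by the corresponding line, and a second label lies on the other end. ∎

## 5. Proof of Theorem A

We define filtrations recursively. The zero object has the empty filtration. An object K has *filtration* (B₁,…,B_r), with all Bⱼ∈𝔅, if there is a map B₁→K whose cone has filtration (B₂,…,B_r). The *weight* of the filtration is Σw(Bⱼ).

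By the octahedral axiom, the cone of a composite of maps with cones B₁,…,B_r has filtration (B₁,…,B_r). So a bar Z of finite length has a filtration of weight |Z|. Theorem A thus follows from the next proposition.

**Proposition 5.** Suppose f: X→Y has cone ⨁ᵢCᵢ, where Cᵢ has a filtration of finite weight ℓᵢ. Then there is a forward matching from X to Y with cost vector c≺_w(ℓᵢ)ᵢ.

*Proof.* Put Kᵢ=Cᵢ[−1]. There is a map κ: ⨁Kᵢ→X with cone Y. We cone off the filtration factors one at a time, running all the filtrations in parallel.

**The schedule.** Regard each factor of Kᵢ as a *job* e, of type B_e and duration w(B_e). Run the jobs of Kᵢ consecutively during [0,ℓᵢ). Order all jobs by finishing time, breaking ties arbitrarily.

Process starts and finishes chronologically. At equal times, process the finishes first and then the starts, each in the chosen order. A job is *pending* between its start and its finish. Jobs of the same type have the same duration, so:

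* a starting job is last among the pending jobs of its type;
* a finishing job is first among all pending jobs.

**The state.** We maintain a map κ′: ⨁Kᵢ′→X′ with cone Y, where Kᵢ′ is filtered by its unfinished jobs. Initially κ′=κ. Each pending job gives a map

$$x_e:B_e\to K_i'\to X'.$$

We also maintain a normal form of this marked object.

**When e starts.** Choose a normal form for the enlarged family. Since e is last of its type, deleting e gives a normal form for the old family. By Lemma 4, we can identify the old and new summands so that all old labels are preserved. Thus the label e is placed on a previously unlabelled end, or is not placed at all.

**When e finishes.** Let v: X′→X″ be a cone map of x_e. Replace X′ by X″, and replace Kᵢ′ by the cone of B_e→Kᵢ′. The octahedral axiom gives a new map κ″ with cone Y. On each other summand Kⱼ′ it equals vκ′. Hence every other pending map x_{e′} becomes vx_{e′}.

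Since e is first, its reduced map is a nonzero multiple of x_e. Since vx_e=0, applying v to the other reduced maps gives a reduction of the new family. There are two cases.

* *The map x_e represents an end of a summand Z.* Take v to be the slide on Z and the identity on the other summands. If the slide has nonzero target, Lemma 1(b) shows that a label on the other end is carried along. If its target is zero, Z disappears, and any other label on it is dropped.
* *The map x_e is zero.* Then X″=X′⊕B_e[1], and a new unlabelled bar appears.

In both cases we again have a normal form. After the last job, X′≅Y.

**The matching.** Follow each bar through this process. It traces a forward path in a chart. A slide adds an edge of weight w(B_e), and we charge the job e to the end that slides.

A new bar B_e[1] lies in 𝔅. It is therefore reached from the boundary of its chart by one forward edge of weight w(B_e). We charge e to the corresponding coordinate, that is, to one end of the new bar.

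Each path starts at a summand of X or on the boundary, and ends at a summand of Y or on the boundary. Bands never change. We obtain a forward matching, and each of its costs is the total duration of the jobs charged to one end.

**The estimate.** The jobs charged to one end occupy disjoint time intervals. Indeed, a job that causes a slide has labelled that end since it started, and an end carries at most one label at a time. A job that creates a bar finishes before any label is placed on that bar.

At time t, exactly #{i: ℓᵢ>t} jobs are running. So any q costs have sum at most

$$\int_0^\infty\min\big(q,\#\{i:\ell_i>t\}\big)\,dt.$$

This integral is the sum of the q largest ℓᵢ. ∎

**Corollary 6.** If C has a filtration of finite weight c, then the entries of ℓ(C) sum to at most c.

*Proof.* Apply Proposition 5 to 0→C. It shows that C has no bands, and that its bars are reached from the boundary by forward moves of total cost at most c.

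Consider such a move from (a₀,b₀) to (a,b), say with a₀−b₀=−m₂. The horizontal path from the boundary to (a,b) starts at abscissa b−m₂≥a₀. Its weight is thus at most the horizontal cost of the move. ∎

## 6. Proof of Theorem B

**A span gives a matching.** Let X←U→Y be a span whose cones have finite lengths. Theorem A gives forward matchings from U to X and from U to Y.

Each bar of U moves forward to two points P and Q of its chart. Replace these two moves by the move (P,Q). In each coordinate, the two costs c,c′ are replaced by |c−c′|≤max(c,c′). Keep the remaining moves, reversing those that end in X.

This gives a matching from X to Y. Its cost vector is bounded entrywise by a subvector of the concatenation of the two old cost vectors. It is therefore weakly majorized by ℓ(cone f⊕cone g).

**A matching gives a span.** Consider a move from P=(a,b) to Q=(a′,b′), with finite costs c₁,c₂. We construct a span between Z(P) and Z(Q) such that the sum of its two cones is C₁⊕C₂, with Cᵢ filtered of weight at most cᵢ. We use the maps of Lemma 3, with O sufficiently far back. Up to symmetry there are three cases.

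1. *a≤a′ and b≥b′.* The point (a,b′) lies in Δ. Take Z(a,b′) as the apex, with the two straight paths to P and Q.
2. *P≤Q, and the rectangle they span lies in Δ.* Take Z(P) as the apex, with the identity and the map Z(P)→Z(Q). By (T3), the cone of the latter is the sum of the cones of the two sides starting at P.
3. *P≤Q, and the corner (a′,b) lies outside Δ.* The horizontal path from P towards this corner reaches the boundary. So Z(P)[1], and hence Z(P), has a filtration of weight at most c₁. The vertical path from the corner to Q also meets the boundary, so Z(Q) has a filtration of weight at most c₂. Take the apex 0.

By Corollary 6, ℓ(C₁⊕C₂)≺_w(c₁,c₂). Sum these spans over all moves of the matching, using identities on the bands. For the resulting span, ℓ(cone f⊕cone g) is weakly majorized by the cost vector. Ky Fan's theorem now gives both inequalities. ∎

## 7. Proof of Theorem C

The implication (1)⇒(2) is immediate.

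**(2)⇒(3).** Factor the structure map as

$$X\xrightarrow{f}Y_\delta\xrightarrow{g}X_{2\delta}.$$

Choose h: N→Y_δ with cone map g. By (T1), the map

$$(f,h):X\oplus N\longrightarrow Y_\delta$$

has the same cone as gf.

The cone of a transition is a direct sum of objects of 𝔅. Thus cone(gf) is an iterated extension of 2δ such sums. By the octahedral axiom, (f,h) is a composite of 2δ maps whose cones are sums of objects of 𝔅. (For δ=0 it is an isomorphism.)

By Proposition 5, each of these maps gives a forward matching with all costs at most 1. Composing them gives a forward matching from X⊕N to Y_δ with all costs at most 2δ.

Replace each move (P,Q) by (P,Q−(δ,δ)). The object Y_δ is obtained from Y by applying σ^δ to its bars. So this gives a matching from X⊕N to Y with all costs at most δ.

It remains to remove N. As in [Bj], we combine two one-sided matchings. Form the bipartite graph on the indecomposable summands of X and Y, counted with multiplicity. Join isomorphic bands, and join bars related by a move with both costs at most δ. Call a summand *essential* unless it is a bar admitting such a move to the boundary.

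The construction above gives a matching in this graph that covers all essential summands of X. By symmetry, another covers all essential summands of Y. The Mendelsohn–Dulmage theorem [MD] says that in this situation one matching covers both sets. Move every uncovered bar to the boundary. This proves (3).

**(3)⇒(1).** Towers commute with direct sums, so it suffices to treat bands and single moves. Isomorphic bands have isomorphic constant towers.

For a move (P,Q), Lemma 3 realizes the two towers as t↦Z(P+(t,t)) and t↦Z(Q+(t,t)). We have P≤Q+(δ,δ) and Q≤P+(δ,δ). The functor of Lemma 3 therefore supplies the interleaving maps and all the required identities. ∎

## 8. Gentle algebras and zigzags

### The two-ended property

Let A≠k be a connected finite-dimensional gentle algebra. The category per A is Hom-finite and Krull–Schmidt, and it has a Serre functor. It equals Dᵇ(A) when A has finite global dimension.

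Opper, Plamondon and Schroll attach to A an oriented surface with marked boundary points and prove the following [OPS, §§2–5].

* **(F1)** The indecomposable perfect complexes are given by graded arcs between marked points and by graded closed curves with indecomposable local systems. The latter objects are iterated extensions of those with rank-one local systems.
* **(F2)** Graded morphisms from an arc to an arc, or to a closed curve with a rank-one local system, have a basis given by the oriented intersections in minimal position. One adds the identity when the arcs coincide. Two ends at the same marked point give an oriented intersection in exactly one direction, determined by their order there.
* **(F3)** The cone of the morphism at a common endpoint is the concatenation of the two arcs.
* **(F4)** The AR triangle of an arc Z has the form (1). The arc Zᵢ is obtained by moving endpoint i to the next marked point, and τ⁻¹Z by moving both. A contractible arc represents zero. Up to sign, the four maps are the basis morphisms associated with these moves.

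**Proposition 7.** Let 𝔅 consist of the boundary segments between consecutive marked points, with all gradings. Then (per A,𝔅) is two-ended. Hence Theorems A, B and C hold for per A.

*Proof.* The set 𝔅 is stable under shifts and, by (F4), under τ^{±1}.

A boundary segment can be drawn without interior intersections with a given curve. By (F1) and (F2), V therefore vanishes on all closed curves.

At a marked point, the two adjacent ends of boundary segments come first and last in the order. Thus each endpoint of an arc Z contributes exactly one basis element to V(Z). If Z is itself a boundary segment, one of these two elements is the identity. So dim V(Z)=2.

By (F3) and (F4), the cone of vᵢ is the boundary segment crossed by endpoint i. This also holds when Zᵢ=0, since Z is then that segment. Both Zᵢ vanish only for the disc with two marked points, which is the excluded case A=k. ∎

By Lemma 2 and (F4), the operations s₁ and s₂ are the geometric slides of the two endpoints. A weight assigns a length to each boundary segment. The costs of a move are the distances travelled by the two endpoints along the boundary.

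### Zigzag and circle-valued persistence

Let A be the path algebra of a quiver of type Aₙ with n≥2, or of an acyclic quiver of type Ã. Since A is hereditary, a module map f: M→N has cone Coker f⊕(Ker f)[1]. Theorem A gives

$$W_p(M,N)\le\big\|\ell(\operatorname{Ker}f\oplus\operatorname{Coker}f)\big\|_p\qquad(1\le p\le\infty)$$

for every orientation and every weight.

In type Aₙ, the set 𝔅 consists of the two boundary rows of the AR quiver. For w≡1, all our distances are therefore invariant under every derived equivalence.

### Recovering the theorem of [HIY]

Pass to the equioriented quiver, as [HIY] do. Then 𝔅 consists of the shifts of the simple modules S_x and of 𝕀[1,n]. Give the shifts of simples weight 1 and the shifts of 𝕀[1,n] weight ∞. Up to shift, the slides of finite weight are

$$\mathbb I[x,y]\to\mathbb I[x-1,y]\quad(x\ge2),\qquad\mathbb I[x,y]\to\mathbb I[x,y-1],$$

with cones S_{x−1} and S_y[1]. So moves of finite cost preserve degree, and their costs are the usual endpoint displacements. Also |𝕀[x,y]|=y−x+1. Thus W_∞ is exactly the derived bottleneck distance of [HIY].

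A δ-interleaving in their sense gives, in each degree, a map M→N(δ) whose kernel and cokernel have bars of length at most 2δ. Here we add vertices on the left of the quiver so that the shift truncates nothing. Theorem A gives a forward matching with costs at most 2δ. Undoing the shift gives a δ-matching, which is their stability theorem.

For finite weights, the matchings in Theorem A must in general mix degrees. For example, take w≡1 and 1≤y<n. The slide 𝕀[1,y]→𝕀[y+1,n][1] has a cone of length 1, while the degreewise distance of [HIY] between these two objects is at least n/4.
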